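\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\apb}{{\alpha+\beta}}
\newcommand{\supn}[1]{\Vert #1\Vert_{\infty}}

\begin{document}

\title{An elementary proof of the Schauder estimate\\ for stable-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\sL$ be a stable-like operator of order $\al\in(0,2)$ whose
jump kernel $A(x,h)/|h|^{d+\al}$ has a coefficient $A$ that is $C^\beta$ in
$x$ and only measurable in $h$. We give a short proof of Bass's estimate
$\Vert u\Vert_{C^\apb}\le c\supn{u}+c\Vert\sL u\Vert_{C^\beta}$.
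The proof evaluates $\sL$ at a maximum point of a finite difference of $u$
and uses nothing beyond calculus. It needs no symmetry or cancellation
condition on $A$, even when $\al=1$.
\end{abstract}

\section{Introduction}\label{S:intro}

When a random motion is allowed to jump, its generator is an integral
operator rather than a differential one. The basic example is the fractional
Laplacian, which generates a symmetric stable process. If the rate of jumping
may vary with the position and with the jump, while staying comparable to the
stable rate, one arrives at the stable-like operators
\begin{equation}\label{defL}
\sL u(x)=\int_{\R^d\setminus\{0\}} G_hu(x)\,\frac{A(x,h)}{|h|^{d+\al}}\,dh,
\end{equation}
where
\[
G_hu(x)=\begin{cases}
u(x+h)-u(x), & \al\in(0,1),\\
u(x+h)-u(x)-1_{(|h|\le1)}\nabla u(x)\cdot h, & \al\in[1,2).
\end{cases}
\]

Bass and Levin \cite{BL} studied the H\"older continuity of $\sL$-harmonic
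functions when $A$ is only measurable. Bass \cite{Bass} then considered
coefficients that are H\"older continuous in $x$, under the following
hypotheses.

\begin{assumption}\label{A1}
The function $A$ is measurable, and there are $\beta\in(0,1)$ and positive
constants $\kappa_1,\kappa_2,\kappa_3$ such that
\begin{enumerate}
\item $\kappa_1\le A(x,h)\le\kappa_2$ for all $x,h$;
\item $|A(x+y,h)-A(x,h)|\le\kappa_3|y|^\beta$ for all $x,y,h$;
\item $\apb$ is not an integer.
\end{enumerate}
\end{assumption}

Our purpose is to give a simple proof of the main theorem of \cite{Bass}.
The norms are defined in Section \ref{S:holder}.

\begin{theorem}\label{main}
Under Assumption \ref{A1} there is a constant $c_1$, depending only on
$d,\al,\beta,\kappa_1$, and $\kappa_3$, such that whenever
$u\in C^\apb(\R^d)$ and $\sL u=f$,
\begin{equation}\label{mainest}
\Vert u\Vert_{C^\apb}\le c_1\supn{u}+c_1\Vert f\Vert_{C^\beta}.
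\end{equation}
\end{theorem}

Several approaches to estimates of this kind are known. The one in \cite{Bass}
bounds the derivatives of the semigroup when $A$ does not depend on $x$,
integrates in time, and then freezes coefficients with the help of cut-off
functions. Mikulevi\v{c}ius and Pragarauskas \cite{MP} treat the parabolic
problem by probabilistic methods. Dong and Kim \cite{DK} combine Campanato's
method with an $L^2$ estimate and an interior H\"older estimate. For symmetric
kernels one can use a Liouville theorem and a blow-up argument; see
\cite{FR}. The shortest earlier arguments that we know rest on
Littlewood--Paley theory. Hu and Zhao \cite[Appendix A]{HZ} reprove and extend
Bass's theorem in this way. Ling and Zhao \cite{LZ}, and recently Li and Zhao
\cite{LiZ}, apply the maximum principle to each Littlewood--Paley block of
$u$, following Wang and Zhang \cite{WZ}. In \cite{LZ} and \cite{LiZ} the key
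lower bound comes from compactness and the analyticity of band-limited
functions, and one returns to $C^\apb$ through its description as a Besov
space.

The proof below needs none of these tools. Write $E_kw(x)=w(x+k)-w(x)$.
Everything follows from the inequality
\begin{equation}\label{key}
2\supn{E_kw}\le\supn{E_{2k}w}+c|k|^\al\supn{\sL E_kw},
\end{equation}
which is the identity $E_kw(x)+E_kw(x+k)=E_{2k}w(x)$ integrated over a ball
around a maximum point of $E_kw$. To see how it is used, suppose that $A$ does
not depend on $x$ and that $\apb<1$. Take $w=u$, divide by $|k|^\apb$, and
take the supremum over $k$. The result is
\[
2[u]_\apb\le2^\apb[u]_\apb+c[f]_\beta,
\]
and since $2^\apb<2$, this is the theorem. When $\apb>1$ we take for $w$ a
difference quotient of $u$. No localization is needed for variable
coefficients, because \eqref{key} holds for them as it stands.

When $\al=1$, the papers \cite{DK} and \cite{LZ} assume that the integral of
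$hA(x,h)|h|^{-d-1}$ over each annulus centered at the origin vanishes, and
Dong and Kim point out that this is also used implicitly in
\cite[Corollary 5.2]{Bass}. We do not need it. The gradient term in $\sL$
vanishes at a maximum point, and we never use that $\sL$ maps $C^\apb$
into $C^\beta$.

The closest earlier arguments are those of \cite{LZ} and \cite{LiZ}. Our proof
has the same outline, with finite differences in place of Littlewood--Paley
blocks. Other ingredients have precedents as well. Brandt \cite{Brandt}
derived second order Schauder estimates by applying the maximum principle to
differences. Lower bounds for the fractional Laplacian at a maximum of a
derivative or of a finite difference were developed by Constantin and Vicol
\cite{CV} and by Constantin, Tarfulea, and Vicol \cite{CTV}. The comparison of
$2E_k$ with $E_{2k}$ goes back to Marchaud \cite{Marchaud}; see also
\cite[Lemma 5.6]{CC}. Replacing a derivative by an average of it and absorbing
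the error is in the spirit of Trudinger \cite{Trudinger}. What we believe to
be new is \eqref{key} and the deduction of Theorem \ref{main} from it.

Section \ref{S:holder} contains two calculus lemmas. We prove \eqref{key} in
Section \ref{S:max} and Theorem \ref{main} in Section \ref{S:proof}. These
three sections use no outside results. In Section \ref{S:further} we weaken the
a priori assumption on $u$, add lower order terms, and describe the limits of
the method.

Constants $c_1,c_2,\dots$ are positive and finite, and are numbered afresh in
each statement and its proof. Functions are real-valued, and $\supn{g}$ is the
supremum of $|g|$ over $\R^d$.

\section{H\"older spaces}\label{S:holder}

For $\sigma\in(0,1)$ let
\[
[g]_\sigma=\sup_{k\ne0}\frac{\supn{E_kg}}{|k|^\sigma},\qquad
\Vert g\Vert_{C^\sigma}=\supn{g}+[g]_\sigma.
\]
Throughout the paper we write
\[
\apb=m+\sigma,\qquad m\in\{0,1,2\},\quad\sigma\in(0,1).
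\]
For $I=(i_1,\dots,i_m)\in\{1,\dots,d\}^m$ let $D_I=D_{i_1}\cdots D_{i_m}$,
where $D_i=\partial/\partial x_i$. The space $C^\apb$ consists of the
$m$ times continuously differentiable functions $u$ for which
\[
\Vert u\Vert_{C^\apb}=\supn{u}+[u]_\apb<\infty,\qquad\text{where }\
[u]_\apb=\sum_I[D_Iu]_\sigma.
\]
Let $e_1,\dots,e_d$ be the coordinate vectors. The difference quotient
corresponding to $D_I$ is
\[
Q_t=t^{-m}E_{te_{i_1}}\cdots E_{te_{i_m}},\qquad t>0.
\]
If $m=0$, both $D_I$ and $Q_t$ are the identity.

\begin{lemma}\label{L:quot}
If $u\in C^\apb$, then
\[
[Q_tu]_\sigma\le[D_Iu]_\sigma\qquad\text{and}\qquad
\supn{Q_tu-D_Iu}\le(mt)^\sigma[D_Iu]_\sigma.
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $m=0$. Otherwise
\[
Q_tu(x)=\int_{[0,1]^m}D_Iu(x+tr_1e_{i_1}+\dots+tr_me_{i_m})\,dr,
\]
so $Q_tu$ is an average of translates of $D_Iu$ by vectors of length at most
$mt$. Both bounds follow.
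\end{proof}

The next lemma is a standard interpolation inequality. Let $N(u)$ be the sum
of the supremum norms of $u$ and of its derivatives of order at most $m$, and
let
\[
T(u)=\sup_x\int|G_hu(x)|\,\frac{dh}{|h|^{d+\al}}.
\]

\begin{lemma}\label{L:interp}
For each $\eps>0$ there is $c_1=c_1(d,\al,\beta,\eps)$ such that
\[
N(u)+T(u)\le\eps[u]_\apb+c_1\supn{u},\qquad u\in C^\apb.
\]
In particular, the integral in \eqref{defL} converges absolutely.
\end{lemma}

\begin{proof}
Lemma \ref{L:quot} gives
$\supn{D_Iu}\le(2/t)^m\supn{u}+(mt)^\sigma[u]_\apb$. If $m=2$, Taylor's
theorem also gives $\supn{D_iu}\le2\supn{u}+\supn{D_iD_iu}$. Taking $t$ small
proves the bound for $N(u)$.

Let $p=1$ if $\al<1$ and $p=2$ if $\al\ge1$, so that $p>\al$ and $p-1\le m$.
For $|h|\le1$, $G_hu(x)$ is the remainder in the Taylor expansion of $u(x+h)$
to degree $p-1$. Expanding to degree $m$, we find
\[
|G_hu(x)|\le c_2[u]_\apb|h|^\apb+c_2N(u)|h|^p,\qquad|h|\le1.
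\]
Also $|G_hu(x)|\le c_2N(u)$ for every $h$. Using the first bound for
$|h|\le\rho$ and the second for $|h|>\rho$,
\[
T(u)\le c_3\rho^\beta[u]_\apb+c_3\rho^{-\al}N(u),\qquad\rho\in(0,1].
\]
Now take $\rho$ small, and then apply the bound for $N(u)$.
\end{proof}

\section{Differences and the maximum principle}\label{S:max}

In this section we make no use of the continuity of $A$. We begin with
\eqref{key}.

\begin{lemma}\label{L:key}
There is $c_1=c_1(d,\al,\kappa_1)$ such that for all $w\in C^\apb$ and
$k\ne0$,
\[
2\supn{E_kw}\le\supn{E_{2k}w}+c_1|k|^\al\supn{\sL E_kw}.
\]
\end{lemma}

\begin{proof}
Let $v=E_kw$ and $S=\supn{v}$. Changing the sign of $w$ if necessary, we may
suppose that $S=\sup v$. This supremum need not be attained, so we make the
usual perturbation. Fix a smooth function $\vp$ with compact support such that
$0\le\vp\le1$ and $\vp(0)=1$. Given $\eta>0$, pick $x_0$ with
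$v(x_0)>S-\eta$, and set $\tilde v=v+\eta\vp(\cdot-x_0)$. Then
$\tilde v(x_0)>S$, while $\tilde v\le S$ outside a compact set. Hence
$\tilde v$ has a global maximum at some point $z$, and $\tilde v(z)>S$.

Let $g(h)=\tilde v(z)-\tilde v(z+h)$. Then $g\ge0$ and
$g(h)\ge S-\eta-v(z+h)$. Since $v(x)+v(x+k)=E_{2k}w(x)$ for every $x$,
\[
g(h)+g(h+k)\ge2S-2\eta-\supn{E_{2k}w},\qquad h\in\R^d.
\]
Integrate this over $|h|<|k|$. Writing $\omega_d$ for the volume of the unit
ball and using $g\ge0$, we get
\begin{equation}\label{lower}
\omega_d|k|^d\big(2S-2\eta-\supn{E_{2k}w}\big)\le2\int_{|h|<2|k|}g(h)\,dh.
\end{equation}
If $\al\ge1$, then $\tilde v$ is $C^1$ and $\nabla\tilde v(z)=0$. So for every
$\al$ we have $G_h\tilde v(z)=-g(h)$, and therefore
\begin{equation}\label{upper}
\frac{\kappa_1}{(2|k|)^{d+\al}}\int_{|h|<2|k|}g(h)\,dh
\le-\sL\tilde v(z)\le\supn{\sL v}+\eta\kappa_2T(\vp).
\end{equation}
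Combining \eqref{lower} with \eqref{upper} and letting $\eta\to0$ proves the
lemma, with $c_1=2^{d+\al+1}/(\kappa_1\omega_d)$.
\end{proof}

\begin{proposition}\label{P:semi}
There is $c_1=c_1(d,\al,\beta,\kappa_1)$ such that if $u\in C^\apb$ and
\begin{equation}\label{hypK}
\supn{\sL E_yu}\le K|y|^\beta,\qquad y\in\R^d,
\end{equation}
then $[u]_\apb\le c_1K$.
\end{proposition}

\begin{proof}
Fix $I$ and let $M=[D_Iu]_\sigma$, which is finite. Because $0<\sigma<1$, we
can choose $\theta\in(0,1]$, depending only on $\sigma$, so that
\[
\lambda=2^{\sigma-1}+2(m\theta)^\sigma<1.
\]
Given $k\ne0$, put $t=\theta|k|$ and $w=Q_tu$.

Multiplying out the differences, $t^mE_kw$ is a sum of $2^{m+1}$ terms
$\pm u(\cdot+y)$ with $|y|\le|k|+mt\le3|k|$. Half of the signs are positive
and half are negative, so the sum does not change if each $u(\cdot+y)$ is
replaced by $E_yu$. Thus \eqref{hypK} yields
\[
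\supn{\sL E_kw}\le2^{m+1}t^{-m}K(3|k|)^\beta=c_2K|k|^{\sigma-\al}.
\]
By Lemma \ref{L:quot}, $\supn{E_{2k}w}\le2^\sigma M|k|^\sigma$. Hence, by
Lemma \ref{L:key},
\[
\supn{E_kw}\le(2^{\sigma-1}M+c_3K)|k|^\sigma.
\]
Using Lemma \ref{L:quot} once more,
\[
\supn{E_kD_Iu}\le\supn{E_kw}+2\supn{D_Iu-w}\le(\lambda M+c_3K)|k|^\sigma.
\]
As $k$ is arbitrary, $M\le\lambda M+c_3K$, that is, $M\le c_3K/(1-\lambda)$.
It remains to sum over $I$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

We may suppose that $f\in C^\beta$. Since $G_h$ commutes with translations,
\begin{equation}\label{comm}
\sL E_yu(x)=E_yf(x)+\int G_hu(x+y)\,\frac{A(x,h)-A(x+y,h)}{|h|^{d+\al}}\,dh.
\end{equation}
So \eqref{hypK} holds with $K=[f]_\beta+\kappa_3T(u)$, and Proposition
\ref{P:semi} gives
\[
[u]_\apb\le c_2[f]_\beta+c_2\kappa_3T(u).
\]
By Lemma \ref{L:interp} with $\eps=1/(2c_2\kappa_3)$, the last term is at most
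$\frac12[u]_\apb+c_3\supn{u}$. Since $[u]_\apb$ is finite, we conclude that
$[u]_\apb\le2c_2[f]_\beta+2c_3\supn{u}$, which implies \eqref{mainest}.\qed

\section{Further results and remarks}\label{S:further}

\subsection{Less regular solutions}

Theorem \ref{main} takes it as given that $u\in C^\apb$. It is enough that $u$
have slightly more than $\al$ derivatives.

\begin{theorem}\label{T:reg}
Suppose Assumption \ref{A1} holds, $0<\gamma<\beta$, and $\al+\gamma$ is not
an integer. If $u\in C^{\al+\gamma}$ and $\sL u=f\in C^\beta$, then
$u\in C^\apb$, and so \eqref{mainest} holds.
\end{theorem}

\begin{proof}
Lemma \ref{L:interp}, with $\gamma$ in place of $\beta$, shows that
$T(u)<\infty$. By \eqref{comm}, $u$ satisfies \eqref{hypK} with
$K=[f]_\beta+\kappa_3T(u)$.

Let $\psi\ge0$ be smooth, supported in the unit ball, and of integral one.
Set $\psi_r(x)=r^{-d}\psi(x/r)$ and $u_r=u*\psi_r$, so that $u_r\in C^\apb$.
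The function $E_y\psi_r$ has integral zero, vanishes for $|z|>r+|y|$, and has
$L^1$ norm at most $c_1\min(1,|y|/r)$. Therefore
\[
E_yu_r(x)=\int E_{-z}u(x)\,E_y\psi_r(z)\,dz.
\]
Since $T(u)<\infty$, Fubini's theorem lets us apply $\sL$ under the integral,
and we obtain
\[
\supn{\sL E_yu_r}\le c_1K(r+|y|)^\beta\min(1,|y|/r)\le2c_1K|y|^\beta.
\]
By Proposition \ref{P:semi} and Lemma \ref{L:interp}, $[u_r]_\apb$ and
$N(u_r)$ are bounded uniformly in $r$. As $r\to0$, $u_r\to u$ uniformly, so
$u\in C^\apb$ by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Zero and first order terms}

A first order term is allowed in \cite{Bass} when $\al>1$. Later work showed
that the natural condition is $\apb>1$; see \cite{Silvestre}, \cite{CMP},
\cite{LZ}, and \cite{LiZ}. Our proof covers this range with almost no change.

\begin{theorem}\label{T:lower}
Suppose Assumption \ref{A1} holds. Let $P$ and the components of
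$b:\R^d\to\R^d$ be in $C^\beta$, the term in $b$ below being omitted if
$\apb<1$. If $u\in C^\apb$ and
\[
\sL u+b\cdot\nabla u+Pu=f,
\]
then \eqref{mainest} holds, with $c_1$ now depending also on the $C^\beta$
norms of $b$ and $P$.
\end{theorem}

\begin{proof}
Let $\sL_b=\sL+b\cdot\nabla$. When the term in $b$ is present we have $m\ge1$,
so in the proof of Lemma \ref{L:key} $\nabla\tilde v(z)=0$ and
$\sL_b\tilde v(z)=\sL\tilde v(z)$. Thus \eqref{upper} holds for $\sL_b$, with
an extra error $\eta\supn{b}\supn{\nabla\vp}$ that disappears as $\eta\to0$.
Hence Lemma \ref{L:key} and Proposition \ref{P:semi} hold for $\sL_b$.

In the analog of \eqref{comm} for $\sL_b$, the function $f$ is replaced by
$f-Pu$, and there is one more term, $(b(x)-b(x+y))\cdot\nabla u(x+y)$. It
follows that
\[
[u]_\apb\le c_2\big([f]_\beta+[u]_\beta+N(u)+T(u)\big).
\]
If $m\ge1$, then $[u]_\beta\le c_3N(u)$. If $m=0$, then
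$[u]_\beta\le\rho^\al[u]_\apb+2\rho^{-\beta}\supn{u}$ for every $\rho>0$. In
either case Lemma \ref{L:interp} finishes the proof as in Section
\ref{S:proof}.
\end{proof}

\subsection{Future research}

Some known extensions of Theorem \ref{main} are not reached by the argument
given here. It would be interesting to have equally elementary proofs of them.

\begin{enumerate}
\item \emph{The limit $\al\to2$.} The bound \eqref{upper} takes no advantage
of the singularity of the kernel at $h=0$. If the kernel is multiplied by
$2-\al$, our constant therefore blows up as $\al\to2$, whereas the constants
in \cite{DK} stay bounded.
\item \emph{Singular jump measures.} In \eqref{lower} we integrate over a ball
with respect to Lebesgue measure. Jump measures carried by lower dimensional
sets, such as those in \cite{FR} and \cite{LiZ}, call for a substitute for
this step.
\item \emph{Integer exponents.} The choice of $\theta$ in Proposition
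\ref{P:semi} requires $0<\sigma<1$. When $\apb$ is an integer, the appropriate
estimate is in a Zygmund space; see \cite{DK}.
\end{enumerate}

\end{document}
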